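\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spl}{Spl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{questionintro}{Question}

\title[The Brill--Noether theorem on Brill--Noether general K3 surfaces]
{The Brill--Noether theorem for curves on Brill--Noether general K3 surfaces}
\author{Claude}
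\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shatova showed that a smooth hyperplane section of a Brill--Noether general
K3 surface has no linear series with negative Brill--Noether number $\rho$,
answering a question attributed to Mukai. We address the other half of the
Brill--Noether theorem. For every smooth hyperplane section, in every genus
and Picard rank, we show that $W^r_d$ has dimension $\rho$ whenever $\rho>0$,
with the one possible exception of $W^2_9$ in genus $10$. For $\rho=0$ the
statement can fail, but only by one dimension and only under an explicit
condition on the Picard lattice. We also extend the non-existence theorem to
semistable sheaves on arbitrary hyperplane sections, including reducible and
non-reduced ones.
\end{abstract}

\maketitle

\section*{Introduction}

The Brill--Noether theorem of Griffiths and Harris \cite{GH} makes two
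assertions about a general curve $C$ of genus $g$. Let $W^r_d(C)$ be the locus
of line bundles of degree $d$ with at least $r+1$ sections, where $g-d+r>0$,
and let $\rho(g,r,d)=g-(r+1)(g-d+r)$. Then $W^r_d(C)$ is empty if $\rho<0$,
and it has dimension $\rho$ otherwise. For an individual curve the first
assertion does not imply the second. A bielliptic curve of genus $6$ has no
linear series with $\rho<0$, yet it has infinitely many $g^1_4$'s.

K3 surfaces supply individual curves for which these assertions can be proved.
Let $(S,H)$ be a polarized K3 surface of genus $g$. When all members of $|H|$
are integral, Lazarsfeld \cite{Laz} proved the first assertion for every smooth
member and the second for a general one. Bayer \cite{Bay} obtained both for
every member, assuming that $H^2$ divides $H.D$ for all $D\in\Pic(S)$. The
natural hypothesis is much weaker than either of these. Mukai \cite{Muk02}
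calls $(S,H)$ \emph{Brill--Noether general} if
\[
h^0(S,L)\,h^0(S,H-L)\le g\qquad\text{for all } L\in\Pic(S),\ L\neq 0,H.
\]
This condition is necessary, because a class $L$ violating it restricts to a
linear series with $\rho<0$ on every smooth $C\in|H|$. It excludes only
finitely many Noether--Lefschetz divisors \cite{GLT}.

\begin{questionintro}\label{question}
Let $(S,H)$ be Brill--Noether general. Does every smooth curve in $|H|$
satisfy the Brill--Noether theorem?
\end{questionintro}

For the first assertion, this question is attributed to Mukai. Haburcak
\cite{Hab23} answered it positively for $g\le 19$ and Shatova \cite{Sha} for
all $g$; another proof is given in \cite{Hab26}. Our main result concerns the
second assertion.

\begin{theoremintro}\label{thm dimension}
Let $(S,H)$ be a Brill--Noether general polarized K3 surface of genus $g$, and
let $C\in|H|$ be any smooth curve. Let $r\ge0$ and $g-d+r>0$.
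\begin{enumerate}[label=\normalfont(\roman*)]
\item If $\rho(g,r,d)>0$ and $(g,r,d)\neq(10,2,9)$, then $W^r_d(C)$ has pure
dimension $\rho(g,r,d)$.
\item If $\rho(g,r,d)=0$, then $\dim W^r_d(C)\le1$. Moreover $W^r_d(C)$ is
finite unless a positive multiple of $H$ is a sum of classes $M$ with
$h^0(S,M)=r+1$ and $h^0(S,H-M)=g-d+r$.
\end{enumerate}
\end{theoremintro}

Thus Question~\ref{question} has a positive answer when $g$ is prime. In
genus $6$ the answer is negative, see Remark~\ref{rmk genus 6}, so the bound in
(ii) is attained. We do not determine all genera in which it is attained. We
also leave open whether $W^2_9(C)$ can be a surface in genus $10$.

Geometrically, (i) says that the determinantal schemes $W^r_d(C)$ are
Cohen--Macaulay and form a flat family over the whole locus of smooth curves
in $|H|$. For $\rho<0$ we can also include the rest of the linear system.

\begin{theoremintro}\label{thm singular}
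Let $(S,H)$ be a Brill--Noether general polarized K3 surface of genus $g$.
Every $H$-semistable sheaf $F$ of pure dimension one with $c_1(F)=H$ satisfies
$h^0(F)\,h^1(F)\le g$.
\end{theoremintro}

The support of $F$ may be reducible or non-reduced. When it is smooth,
Theorem~\ref{thm singular} is Shatova's theorem.

Our starting point is the technique of \cite{Laz,GL,LC,Sha}, which breaks a
non-simple Lazarsfeld--Mukai bundle along the image of an endomorphism. We use
a quantitative form of it that remains effective for small non-negative
$\rho$. In this range, all but finitely many points of $W^r_d(C)$ turn out to
have a simple Lazarsfeld--Mukai bundle. As in \cite{Bay}, these bundles sweep
out an isotropic subspace of their moduli space. A component of excess
dimension is therefore covered by curves along which the bundle is generically
constant. Under our hypothesis such curves can exist, but the bundle must jump
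somewhere along each of them. We determine the jumps, and a Chern class
computation then excludes the component when $\rho>0$. Larger values of $\rho$
are reached with the theorem of Fulton, Harris, and Lazarsfeld \cite{FHL}.

\subsection*{Outline}
In Section~\ref{sec numerics} we turn Brill--Noether generality into
inequalities for the degrees of divisors. In Section~\ref{sec mobile} we apply
them to sheaves and prove Theorem~\ref{thm singular}. In
Section~\ref{sec special} we classify the ways in which a Lazarsfeld--Mukai
bundle with small $\rho$ can break. In Section~\ref{sec main} we study
families of these bundles and prove Theorem~\ref{thm dimension}.

\section{Brill--Noether general K3 surfaces}\label{sec numerics}

We work over $\mathbb{C}$. From now on $(S,H)$ is Brill--Noether general, with
$H$ ample and $H^2=2g-2$. The \emph{degree} of a sheaf $E$ is $H.c_1(E)$. Its
Mukai vector is $v(E)=(\rk E,c_1(E),s(E))$, where $s(E)=\chi(E)-\rk E$. A
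simple sheaf has $v(E)^2\ge-2$. As $\chi(D)=D^2/2+2$ for a divisor $D$, this
reads
\begin{equation}\label{eq simple}
\chi(c_1(E))\ge \rk(E)\,s(E)+1 .
\end{equation}
We will use the increasing function
\[
f(x)=g+x-1-\frac gx=\Bigl(1+\frac gx\Bigr)(x-1),
\]
which satisfies $f(2)=g/2+1$ and $f(g)=2g-2$.

\begin{lemma}\label{lem degree}
Let $D\neq0,H$ be an effective class with $H.D\le 2g-2$ and
$\chi(D)\ge x\ge2$. Then $H.D\ge f(x)$.
\end{lemma}
\begin{proof}
We have $h^2(D)=h^2(H-D)=0$. Hence $h^0(D)\ge x$ and
\[
g/x\ge h^0(H-D)\ge\chi(H-D)=g-1-H.D+\chi(D)\ge g-1-H.D+x.\qedhere
\]
\end{proof}

\begin{defn}
A \emph{system} of length $m\ge1$ is a list of triples $(r_i,D_i,s_i)$,
$1\le i\le m$, where $r_i,s_i$ are positive integers and $D_i$ is a nonzero
effective class with $\chi(D_i)\ge x_i:=r_is_i+1$. We write
\[
a=\sum r_i,\qquad b=\sum s_i,\qquad \delta=\sum H.D_i .
\]
\end{defn}

\begin{lemma}\label{lem system}
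Every system with $\delta\le2g-2$ has the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\delta\ge2(ab-1)$.
\item If $m=2$, then $ab+(r_1s_2-1)(r_2s_1-1)\le g$.
\item If $m\ge3$, then $ab+\min(a,b)-2<g$, unless $g=10$ and $a=b=3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=1$. If $D_1=H$, then $ab\le g$ and (i) holds. Otherwise
Lemma~\ref{lem degree} gives $f(x_1)\le\delta\le f(g)$. So $x_1\le g$ and
$\delta\ge2(x_1-1)=2ab$.

For $m\ge2$, Lemma~\ref{lem degree} applies to every $D_i$. If $m=2$, it gives
\[
2g-2\ \ge\ \delta\ \ge\ 2g-2-\Bigl(\frac1{x_1}+\frac1{x_2}\Bigr)(g-x_1x_2).
\]
Thus $x_1x_2\le g$ and $\delta\ge g+x_1x_2-2\ge2(x_1x_2-1)$. Both (i) and (ii)
now follow from the identity $x_1x_2=ab+(r_1s_2-1)(r_2s_1-1)$.

Let $m\ge3$. Since each $D_i$ has degree at least $g/2+1$, we have $m=3$ and
$\delta\ge3g/2+3$. The inequality $\sum f(x_i)\le2g-2$ becomes
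\[
g\Bigl(\frac1{x_1}+\frac1{x_2}+\frac1{x_3}-1\Bigr)\ge x_1+x_2+x_3-1 .
\]
Up to order, this leaves two possibilities. In both we use $r_i+s_i\le x_i$.

If $(x_1,x_2,x_3)=(2,3,x)$ with $3\le x\le5$, then $g\ge42$ and $a+b\le10$,
which gives (i) and (iii).

If $(x_1,x_2,x_3)=(2,2,x)$, then $g\ge x(x+3)$. Moreover
$ab=(2+r_3)(2+s_3)\le3x+3$ and $\min(a,b)\le x+1$. Hence
$\delta\ge\frac32x(x+3)+3\ge6x+4\ge2(ab-1)$. Finally
$ab+\min(a,b)-2\le4x+2\le x(x+3)\le g$. Equality throughout forces $x=2$,
$g=10$, and $a=b=3$.
\end{proof}

\section{Mobile sheaves and singular curves}\label{sec mobile}

The following variant of the generalized Lazarsfeld--Mukai bundles of
\cite{LC} is convenient because it is preserved by saturation.

\begin{defn}
A nonzero torsion free sheaf $E$ is \emph{mobile} if it has a globally
generated subsheaf $E_0$ of the same rank with $\Hom(E_0,\OO_S)=0$. A
\emph{decomposition} of $E$ is an exact sequence $0\to E_1\to E\to E_2\to0$
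with $E_1$ and $E_2$ mobile.
\end{defn}

If $E$ is mobile, then $c_1(E_0)$ and $c_1(E)-c_1(E_0)$ are effective. The
first is nonzero, since otherwise $E_0^{\vee\vee}$ would be trivial. So $E$ has
positive degree. A nonzero torsion free quotient of a mobile sheaf is mobile,
and so is a torsion free sheaf containing a mobile sheaf of the same rank.

\begin{remark}\label{rmk image}
Let $\varphi\colon E'\to E$ be a nonzero map of mobile sheaves, of rank less
than $\rk E$. By the above, the saturation $E_1$ of its image gives a
decomposition of $E$. A non-simple mobile sheaf has an endomorphism of this
kind, obtained by subtracting an eigenvalue from a non-scalar endomorphism.
\end{remark}

\begin{prop}\label{prop system}
To every mobile sheaf $E$ one can attach a system with
\[
a\ge\rk E,\qquad b\ge s(E),\qquad\delta\le H.c_1(E).
\]
If $E$ is not simple, the system has length at least $2$. If $E$ is simple and
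$s(E)\ge1$, it consists of $v(E)$ alone.
\end{prop}
\begin{proof}
We use induction on the degree. If $E$ is not simple, it has a decomposition,
and we concatenate the systems of $E_1$ and $E_2$. If $E$ is simple and
$s(E)\ge1$, then $v(E)$ is a system by \eqref{eq simple}.

It remains to treat a simple $E$ with $s(E)\le0$. Form the universal extension
\[
0\to\Ext^1(E_0,\OO_S)^\vee\otimes\OO_S\to G\to E_0\to0 .
\]
As $H^1(\OO_S)=0$, the torsion free sheaf $G$ is globally generated and
$\Hom(G,\OO_S)=\Ext^1(G,\OO_S)=0$. So $G$ is mobile, and
$\chi(G)=h^0(G)>\rk G$ by Serre duality. Its degree is at most that of $E$,
and it falls under one of the first two cases. Its system serves for $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm singular}]
Put $\alpha=h^0(F)$ and $\beta=h^1(F)$. Passing to the dual
$\mathcal{E}xt^1(F,\OO_S)$ preserves semistability and exchanges these numbers,
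so we may assume $\alpha\ge\beta\ge1$. By semistability, a subsheaf of $F$ of
degree $t$ has Euler characteristic at most $(\alpha-\beta)t/(2g-2)$.

Let $F_0\subseteq F$ be the subsheaf generated by global sections. Then
$h^0(F_0)=\alpha$ and $\chi(F_0)\le\alpha-\beta$, so $h^1(F_0)\ge\beta$. The
universal extension
\[
0\to H^1(F_0)\otimes\OO_S\to G\to F_0\to0
\]
is globally generated, with $\Hom(G,\OO_S)=0$, $\rk G\ge\beta$, and
$s(G)=\alpha$. Its torsion subsheaf $T$ injects into $F$. If $T$ has degree
$t$, then $G/T$ is mobile of degree at most $2g-2-t$, and
$s(G/T)=\alpha-\chi(T)$.

Take the system of $G/T$ and put $u=\delta/(2g-2)$. Then $0<u\le1$ and
$t/(2g-2)\le1-u$. Hence $a\ge\beta$ and
\[
b\ge\alpha-(\alpha-\beta)(1-u)=u\alpha+(1-u)\beta .
\]
By Lemma~\ref{lem system}(i),
\[
u(g-1)\ \ge\ ab-1\ \ge\ u\alpha\beta+(1-u)\beta^2-1\ \ge\ u(\alpha\beta-1).
\]
Therefore $\alpha\beta\le g$.
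\end{proof}

\section{Lazarsfeld--Mukai bundles and special classes}\label{sec special}

Fix a smooth curve $C\in|H|$ and integers $\alpha,\beta,\rho$ such that
\begin{equation}\label{eq range}
g=\alpha\beta+\rho,\qquad 2\le\alpha\le\beta,\qquad\beta\ge3,\qquad
0\le\rho\le\alpha-2,\qquad(g,\alpha)\neq(10,3).
\end{equation}
Put $d=g-1+\alpha-\beta$, $d'=2g-2-d$, and $W=W^{\alpha-1}_d(C)$. The
Brill--Noether number of $W$ is $\rho$. Both $(\alpha+1)\beta$ and
$\alpha(\beta+1)$ exceed $g$. By Theorem~\ref{thm singular}, every $A\in W$
therefore has exactly $\alpha$ sections, and both $A$ and
$\omega_C\otimes A^\vee$ are basepoint free.

The Lazarsfeld--Mukai bundle $E_A$ is the dual of the kernel of
$H^0(A)\otimes\OO_S\to A$. It fits into
\begin{equation}\label{eq LM}
0\to H^0(A)^\vee\otimes\OO_S\to E_A\to\omega_C\otimes A^\vee\to0 .
\end{equation}
It is globally generated, has no nonzero map to $\OO_S$, and has Mukai vector
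$(\alpha,H,\beta)$, see \cite{Laz}. We call any vector bundle with these three
properties an \emph{LM bundle}.

\subsection{Special classes}

\begin{defn}
A class $M\in\Pic(S)$ is \emph{special} if $M$ and $H-M$ are effective,
$\chi(M)=\alpha$, and $\chi(H-M)=\beta$. We write $N_M=\OO_S(H-M)$.
\end{defn}

For $\rho=0$ these are the special Mukai classes of \cite{BKM}. In that case
Lemma~\ref{lem classification} below is close to \cite[Section 6]{Sha}.

A special class has $H.M=d$ and $M^2=2\alpha-4$. By the Hodge index theorem
there are finitely many of them. None is proportional to $H$, because
$M.N_M=(\alpha-1)(\beta-1)+2+\rho$ has square larger than
$M^2\cdot N_M^2=4(\alpha-2)(\beta-2)$.

Brill--Noether generality forces $h^0(M)=\alpha$ and $h^0(N_M)=\beta$, so
neither line bundle has higher cohomology. Their sections restrict injectively
to $C$. Hence $M|_C\in W$, and the restriction maps on sections are
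isomorphisms. In particular $|M|$ and $|N_M|$ have no base points on the ample
curve $C$. They have no fixed components, and so are basepoint free
\cite[Corollary 3.2]{SD}. Define a vector bundle $T_M$ by
\begin{equation}\label{eq T}
0\to\OO_S(-M)\to H^0(M)^\vee\otimes\OO_S\to T_M\to0 .
\end{equation}
It is globally generated, with $H^1(T_M)=H^2(T_M)=0$ and
$v(T_M)=(\alpha-1,M,1)$.

\begin{remark}\label{rmk sub}
Every rank one subsheaf of $T_M$ has degree less than $d'$. For $\alpha\ge3$,
the quotient by its saturation is mobile, so its degree is less than
$d\le d'$. For $\alpha=2$ we have $d<d'$. In particular $\Hom(N_M,T_M)=0$.
\end{remark}

\begin{lemma}\label{lem classification}
Let $0\to E_1\to E\to E_2\to0$ be a decomposition of an LM bundle. Then $E_1$
and $E_2$ are simple, and for some special class $M$ the pair $(E_1,E_2)$ is
$(N_M,T_M)$ or $(T_M,N_M)$.
\end{lemma}
\begin{proof}
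Concatenating the systems of $E_1$ and $E_2$ gives a system with $m\ge2$,
$a\ge\alpha$, $b\ge\beta$, and $\delta\le2g-2$. We have
$ab+\min(a,b)-2\ge\alpha\beta+\alpha-2\ge g$. If $m\ge3$, then
Lemma~\ref{lem system}(iii) forces $g=10$ and $\alpha=\beta=3$, which is
excluded. So $m=2$ and both $E_i$ are simple.

By Lemma~\ref{lem system}(ii), $ab\le g$, whence $a=\alpha$ and $b=\beta$. It
follows that $s(E_i)=s_i\ge1$, so $v(E_i)=(r_i,D_i,s_i)$. The same lemma gives
\[
(r_1s_2-1)(r_2s_1-1)\le\rho\le\alpha-2 .
\]
Suppose that both factors are positive. Then $\rho\ge1$ and $\alpha\ge3$. The
left side is at least $r_1s_2+r_2s_1-3\ge\alpha+\beta-5$, so $\beta\le3$. This
is again the excluded case $g=10$.

Hence the two Mukai vectors are $(1,H-M,\beta-1)$ and $(\alpha-1,M,1)$, in some
order, for some $M$. By \eqref{eq simple}, $\chi(M)\ge\alpha$ and
$\chi(H-M)\ge\beta$. Brill--Noether generality forces equality in both, so $M$
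is special. The sheaf with the first vector is then $N_M$.

Let $T$ be the sheaf with the second vector. As $\chi(T_M,T)=2$, there is a
nonzero map between $T_M$ and $T$ in one direction. Neither sheaf has a
decomposition. Indeed, by Proposition~\ref{prop system} and
Lemma~\ref{lem degree}, a decomposition would give $d\ge2f(2)=g+2$. By
Remark~\ref{rmk image} the map has full rank, so it is injective. It is an
isomorphism since the Mukai vectors agree.
\end{proof}

\subsection{Extensions}
For a special class $M$, let $P_M$ be the projective space of lines in
$\Ext^1(N_M,T_M)$. Each $e\in P_M$ gives a non-split extension
\[
0\to T_M\to F_e\to N_M\to0 .
\]
As $H^1(T_M)=0$, this is an LM bundle. We call an LM bundle \emph{ordinary} if
it contains $N_{M'}$ for no special class $M'$.

\begin{lemma}\label{lem iso}
The bundle $F_e$ is ordinary, and every nonzero map from $F_e$ to an ordinary
LM bundle is an isomorphism. Every ordinary LM bundle is simple.
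\end{lemma}
\begin{proof}
By Remark~\ref{rmk sub}, a line bundle of degree at least $d'$ contained in
$F_e$ would map isomorphically to $N_M$ and split the extension. So all rank
one subsheaves of $F_e$ have degree less than $d'$. In particular $F_e$ is
ordinary.

Let $\varphi\colon F_e\to E$ be nonzero, with $E$ ordinary. If $\varphi$ has
rank $\alpha$, then $\det\varphi$ is a nonzero constant and $\varphi$ is an
isomorphism. Otherwise, by Remark~\ref{rmk image} and
Lemma~\ref{lem classification}, the saturation of its image is some $T_{M'}$.
Then $\ker\varphi$ has rank one and degree at least $d'$, a contradiction.

In particular $F_e$ is simple. A non-simple ordinary LM bundle would have a
decomposition. By Lemma~\ref{lem classification} it would be some $F_e$, which
is impossible.
\end{proof}

Let $\Spl$ be the moduli space of simple sheaves with Mukai vector
$(\alpha,H,\beta)$. By \cite{Muk84} it is smooth of dimension $2\rho$ and
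carries a symplectic form. It need not be separated, but its points are
closed.

For a smooth projective curve $B$ and a coherent sheaf $\mathcal{G}$ on
$S\times B$, let
\[
w(\mathcal{G})\in H^2(S,\Q)/\Q H
\]
be the class of the K\"unneth component of $\ch_2(\mathcal{G})$ in
$H^2(S)\otimes H^2(B)$. This invariant is additive in exact sequences. We have
$w(G\boxtimes L)=\deg(L)\,c_1(G)$, and a sheaf $G$ placed on a fiber
$S\times\{p\}$ has $w=c_1(G)$. Twisting a family of LM bundles by a line bundle
from $B$ does not change $w$.

The universal extension on $S\times P_M$ has subbundle $T_M\boxtimes\OO(1)$ and
quotient $N_M\boxtimes\OO$. So for a morphism $B\to P_M$ of degree $n$, the
induced family $\mathcal{F}$ satisfies
\begin{equation}\label{eq w}
w(\mathcal{F})=nM,\qquad\text{which is nonzero if } n>0 .
\end{equation}

\begin{prop}\label{prop Petri}
For a special class $M$ we have $\Hom(T_M,N_M)=0$. The kernel of the Petri map
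of $M|_C$ has dimension at most one.
\end{prop}
\begin{proof}
Put $\kappa=\dim\Hom(T_M,N_M)$. We have $\chi(N_M,T_M)=-\rho-1$ and
$\Hom(N_M,T_M)=0$. By Serre duality, $\dim P_M=\rho+\kappa$.

Lemma~\ref{lem iso} gives a morphism $P_M\to\Spl$. Over a contracted curve the
family would have the form $F_e\boxtimes L$, contrary to \eqref{eq w}. So the
morphism has finite fibers, and is generically an immersion. The symplectic
form pulls back to zero on a projective space. Hence $\dim P_M\le\rho$ and
$\kappa=0$.

By \eqref{eq T}, $\Hom(T_M,N_M)$ is the kernel of
$H^0(M)\otimes H^0(N_M)\to H^0(H)$. The Petri map is the composite of this map
with $H^0(H)\to H^0(\omega_C)$, whose kernel is one-dimensional.
\end{proof}

\section{Dimensions of Brill--Noether loci}\label{sec main}

\subsection{Small Brill--Noether numbers}
We keep the assumptions \eqref{eq range}. Let $W^\circ\subseteq W$ be the
complement of the finitely many points $M|_C$ with $M$ special. As
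$H^0(N_M^\vee)=H^1(N_M^\vee)=0$, the sequence \eqref{eq LM} gives
\[
\Hom(N_M,E_A)=H^0(C,M|_C\otimes A^\vee).
\]
The line bundle on the right has degree zero. So $E_A$ is ordinary exactly when
$A\in W^\circ$, and Lemma~\ref{lem iso} gives a morphism
\[
\lambda\colon W^\circ_{\mathrm{red}}\to\Spl,\qquad A\mapsto E_A .
\]
For a reduced scheme $Z$ mapping to $W$, a Poincar\'e bundle $\mathcal{A}$ puts
the sequences \eqref{eq LM} into a family
\begin{equation}\label{eq family}
0\to\OO_S\boxtimes\mathcal{U}\to\EE\to\omega_C\otimes\mathcal{A}^\vee\to0
\end{equation}
on $S\times Z$. The last term is a line bundle on $C\times Z$. When $Z$ is a
smooth projective curve, it follows that $w(\EE)=0$.

\begin{lemma}[cf.\ \cite{Bay}]\label{lem isotropic}
On a smooth locally closed subvariety $Z\subseteq W^\circ$, the differential of
$\lambda$ has rank at most $\rho$.
\end{lemma}
\begin{proof}
Up to a constant, the pullback of the symplectic form is the component of
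$\ch_2(\EE)\in H^2(\Omega^2_{S\times Z})$ in
$H^2(\OO_S)\otimes H^0(\Omega^2_Z)$, see \cite[Chapter 10]{HL}. By
\eqref{eq family}, $\ch_2(\EE)$ is the sum of a class pulled back from $Z$ and
a class pushed forward from $C\times Z$. Neither has such a component. So the
image of the differential is isotropic.
\end{proof}

The next proposition describes how the bundle jumps along a curve contracted
by $\lambda$.

\begin{prop}\label{prop jump}
Let $B$ be a smooth connected projective curve with a non-constant morphism to
$W$. Suppose that the fibers of $\EE$ over a dense open subset of $B$ are all
isomorphic to one bundle $E$. Then:
\begin{enumerate}[label=\normalfont(\roman*)]
\item the image of $B$ is not contained in $W^\circ$;
\item $E\cong F_e$ for some special class $M$ and some $e\in P_M$;
\item a positive multiple of $H$ is a sum of special classes.
\end{enumerate}
\end{prop}
\begin{proof}
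The bundle $E$ is ordinary, hence simple. So the direct image on $B$ of
$\mathcal{H}om(\EE,E\boxtimes\OO_B)$ is a line bundle $L^\vee$. The resulting
map
\[
\Phi\colon\EE\to E\boxtimes L
\]
is nonzero on every fiber. Since points of $\Spl$ are closed, every simple
fiber $\EE_p$ is isomorphic to $E$, and then $\Phi_p$ is an isomorphism. Thus
$\Phi_p$ is an isomorphism when $p$ maps to $W^\circ$, and $\EE_p$ is not
simple when it does not.

Suppose that $B$ maps into $W^\circ$. Then $\mathcal{U}\otimes L^\vee$ is a
subbundle of $H^0(E)\otimes\OO_B$. Under
$\bigwedge^\alpha H^0(E)\to H^0(H)$, its determinant maps isomorphically onto
the constant line spanned by the equation of $C$. So this subbundle has degree
zero, and is therefore constant. By \eqref{eq LM} the map $B\to W$ is
constant. This contradiction proves (i).

Now let $p\in B$ map to $W\setminus W^\circ$. By Remark~\ref{rmk image},
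$\EE_p$ has a decomposition together with a nonzero map $\EE_p\to E_1$. By
Lemma~\ref{lem classification}, Remark~\ref{rmk sub}, and
Proposition~\ref{prop Petri}, the sheaf $E_1$ is simple and $\Hom(E_2,E_1)=0$.
So this map splits the decomposition, and
\[
\EE_p\cong T_M\oplus N_M
\]
for a special class $M$. As $E$ is ordinary, $\Phi_p$ vanishes on $N_M$. Hence
$\Phi$ extends to a map $\Phi'$ on the elementary modification
\[
\EE'=\ker\bigl(\EE(S\times\{p\})\to T_M\bigr).
\]
This vector bundle contains $\EE$ with quotient $N_M$. Its fiber at $p$ is an
extension
\[
0\to T_M\to\EE'_p\to N_M\to0,
\]
and $\Phi'_p$ is nonzero on $T_M$. If the extension does not split, then
$\Phi'_p$ is an isomorphism by Lemma~\ref{lem iso}. If it splits, we repeat the
modification. Each step lowers the order of vanishing of $\det\Phi$ at $p$, so
the process stops. This proves (ii).

After treating all such points $p$, we have filtered the cokernel of $\Phi$ by
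line bundles $N_{M_1},\dots,N_{M_n}$ placed on fibers, with $n\ge1$. Thus
\[
0=w(E\boxtimes L)-w(\EE)=\sum_{i=1}^n(H-M_i)
\qquad\text{in } H^2(S,\Q)/\Q H .
\]
So $\sum M_i$ is a positive rational multiple of $H$, which gives (iii).
\end{proof}

\begin{prop}\label{prop small}
Assume \eqref{eq range}.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $\rho>0$, then $\dim W\le\rho$.
\item If $\rho=0$, then every complete curve in $W$ contains a point $M|_C$
with $M$ special, and $\dim W\le1$. If $\dim W=1$, then a positive multiple of
$H$ is a sum of special classes.
\end{enumerate}
\end{prop}
\begin{proof}
If $\rho=0$, then $\Spl$ is discrete, so Proposition~\ref{prop jump} applies to
every complete curve in $W$. A projective variety of dimension at least two
contains a complete curve avoiding any given finite set. This proves (ii).

Let $\rho>0$, and suppose that $W$ has a component $Z$ with $\dim Z>\rho$. By
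Lemma~\ref{lem isotropic}, a general point $A\in Z$ lies on a curve contracted
by $\lambda$. Applying Proposition~\ref{prop jump} to the normalization of its
closure shows that $E_A\cong F_e$ for some $e\in P_M$. As there are finitely
many special classes, there is one $M$ for which
\[
I=\{(A,e)\in(Z\cap W^\circ)\times P_M \mid E_A\cong F_e\}
\]
dominates $Z$. By Lemma~\ref{lem iso}, $I$ is defined by the closed condition
$\Hom(F_e,E_A)\neq0$. So $I\to Z\cap W^\circ$ is projective and surjective.

Since $\dim Z\ge2$, there is a complete curve in $Z\cap W^\circ$. Choose a
smooth projective curve $B\to I$ dominating it. On $S\times B$ we have the
family $\EE$ of \eqref{eq family} and the family $\mathcal{F}$ pulled back from
$P_M$. Their fibers are simple and isomorphic, so the families differ by a
line bundle from $B$. Therefore $w(\mathcal{F})=w(\EE)=0$. By \eqref{eq w}, the
map $B\to P_M$ is constant. Then all fibers of $\EE$ are isomorphic, which
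contradicts Proposition~\ref{prop jump}(i).
\end{proof}

\subsection{Proof of the main theorem}
Recall that for $\rho(g,r,d)\ge0$ the locus $W^r_d(C)$ is nonempty, and all its
components have dimension at least $\rho(g,r,d)$ \cite{ACGH}. It remains to
bound the dimension from above. We use the following result.

\begin{theorem}[{\cite{FHL}}]\label{thm FHL}
Let $C$ be a smooth projective curve. If $\dim W^r_d(C)\ge r+1$, then
$W^r_{d-1}(C)$ is nonempty and has dimension at least $\dim W^r_d(C)-(r+1)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm dimension}]
Put $\alpha=r+1$ and $\beta=g-d+r$. By Serre duality we may assume
$\alpha\le\beta$. The case $\alpha=1$ holds on every curve, so let
$\alpha\ge2$.

Part (ii) is Proposition~\ref{prop small}(ii) when $\beta\ge3$. If
$\alpha=\beta=2$, then $C$ has genus $4$ and is not hyperelliptic, so it has at
most two $g^1_3$'s.

For (i), write $W_j=W^{\alpha-1}_{g-1+\alpha-j}(C)$. This locus has
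Brill--Noether number $g-\alpha j$, and $W_\beta=W^r_d(C)$. Write
$g=\alpha j_0+\rho_0$ with $0\le\rho_0\le\alpha-1$, so that $j_0\ge\beta$. By
Theorem~\ref{thm FHL}, if $W_j$ has the expected dimension for some $j\le j_0$,
then so does $W_{j-1}$. It therefore suffices to treat $W_{j_0}$ when
$\rho_0>0$, and $W_{j_0-1}$ when $\rho_0=0$.

Suppose $\rho_0=\alpha-1$. Then $W_{j_0+1}$ is empty by
Theorem~\ref{thm singular}, and Theorem~\ref{thm FHL} gives
$\dim W_{j_0}\le\alpha-1$.

Suppose $0<\rho_0\le\alpha-2$. Then Proposition~\ref{prop small}(i) applies to
$W_{j_0}$, unless $(g,\alpha)=(10,3)$. This is the excluded triple $(10,2,9)$.

Finally, suppose $\rho_0=0$. Then $j_0>\beta\ge2$, so \eqref{eq range} holds
for $W_{j_0}$. Assume that $W_{j_0-1}$ has a component $Z$ with
$\dim Z>\alpha$. Choose a general point $x\in C$, and a Poincar\'e bundle that
is trivial along $x$. By Theorem~\ref{thm singular}, every $A\in Z$ has exactly
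$\alpha$ sections. The spaces $H^0(A)$ thus form a vector bundle $\mathcal{V}$
of rank $\alpha$ on $Z$. It is a subbundle of the Picard bundle with fibers
$H^0(A(nx))$, $n\gg0$, whose dual is ample \cite[Chapter VII, \S2]{ACGH}. So
$\mathcal{V}^\vee$ is ample.

Evaluation at $x$ is a section of $\mathcal{V}^\vee$. Since $\dim Z>\alpha$,
its zero locus contains a complete curve. This curve is the translate by $x$
of a curve in $W_{j_0}$. By Proposition~\ref{prop small}(ii), $Z$ contains a
point $A=M|_C(x)$ with $M$ special.

The Petri map of $A$ is the restriction of the Petri map of $M|_C$ to
\[
H^0(M|_C)\otimes H^0\bigl(N_M|_C(-x)\bigr).
\]
By Proposition~\ref{prop Petri}, the kernel of the Petri map of $M|_C$ is zero
or a line. A given line lies in the displayed subspace for only finitely many
$x$, and there are finitely many special classes. As $x$ is general, the Petri
map of $A$ is injective. Hence $W_{j_0-1}$ is smooth of dimension $\alpha$ at
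$A\in Z$, a contradiction.
\end{proof}

\begin{remark}\label{rmk genus 6}
We give an example in which $\rho=0$ and $W^r_d(C)$ is a curve. Let
$\pi\colon S\to X$ be the double cover of the quintic del Pezzo surface
branched along a smooth member of $|-2K_X|$. Then $H=\pi^*(-K_X)$ is a
polarization of genus $6$. The preimage $C\in|H|$ of a general anticanonical
curve is bielliptic, so $\dim W^1_4(C)=1$, while $\rho(6,1,4)=0$.

Nevertheless $(S,H)$ is Brill--Noether general. Otherwise $C$ would carry a
linear series with $\rho<0$, so it would have gonality at most $3$ or be a
smooth plane quintic. The first is excluded by the Castelnuovo--Severi
inequality. The second is excluded because an involution of a smooth plane
quintic is linear and has at most $6$ fixed points, whereas the bielliptic
involution has $10$. The pullbacks of the five conic pencils on $X$ are special
classes and add up to $2H$, in agreement with Theorem~\ref{thm dimension}(ii).
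\end{remark}

\end{document}
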